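\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Vir}{\mathrm{Vir}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\no}[1]{{:}#1{:}}
\newcommand{\qed}{\hspace*{\fill}$\Box$\medskip}
\numberwithin{equation}{section}

\begin{document}

\title{Bosonization of Admissible Representations\\ of $U_q(\widehat{sl}_2)$ at All Fractional Levels\\ and $q$-Vertex Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q\in\C^\times$ be any number which is not a root of unity. We realize every non-integrable admissible representation of $U_q(\widehat{sl}_2)$ as the kernel of an explicit screening operator. The operator acts on the tensor product of a Fock space of two bosons and an irreducible module of the deformed Virasoro algebra. The second factor is one-dimensional exactly at level $-1/2$, the case treated by Koyama, and at level $-4/3$. The construction extends to all irreducible highest weight modules of non-integral rational level. We deduce the Kac--Wakimoto character formula for every such $q$, and we bosonize the $q$-vertex operators of both types.
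\end{abstract}

\section{Introduction}

The admissible representations of Kac and Wakimoto \cite{KW} include the integrable ones, and they occur at all levels $k=v/u-2$ of $\widehat{sl}_2$ with coprime $u\ge1$, $v\ge2$. To compute with their $q$-analogues, and with the $q$-vertex operators \cite{FR} between them, one wants a free field description of the irreducible modules themselves.

Koyama \cite{Ko} found such a description at $k=-1/2$ for generic $q$. He obtained the four admissible modules as kernels of one operator on Fock spaces of two bosons, and he bosonized the $q$-vertex operators. His proof of irreducibility uses characters and the limit $q\to1$. The construction was extended to type $C_n^{(1)}$ at the same level in \cite{JKM,JK}. At an arbitrary level there are the $q$-Wakimoto modules \cite{Mat,Sh}, which need not be irreducible. Konno \cite{Kon} proposed a BRST resolution by these modules. In that paper the nilpotency of the differential is proved for $k=0,1,2$ and conjectured otherwise, and the cohomology is inferred from the case $q=1$.

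For $q=1$, Semikhatov \cite{Se} and Adamovi\'c \cite{A} realized $\widehat{sl}_2$ by the Virasoro algebra and two bosons. This is called inverse Hamiltonian reduction. Bershtein, Bourgine and Fursman \cite[Theorem 4.15]{BBF} recently constructed its $q$-analogue as an embedding of algebras in free fields. Our Proposition 3.1 is essentially the $sl_2$ case of their embedding. We verify it from the abstract relations of the deformed Virasoro algebra, since we need it for irreducible modules.

Our purpose is to determine the irreducible $U_q(\widehat{sl}_2)$-modules inside this realization. Let $L$ denote an irreducible highest weight module of the deformed Virasoro algebra, and $\Pi$ a sum of Fock spaces of two bosons. We assume only that $q$ is not a root of unity and that condition \eqref{hyp} holds, which is automatic for rational $k$. We prove the following, where the two nodes of the Dynkin diagram may have to be exchanged.
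\begin{itemize}
\item Every non-integrable irreducible highest weight module $V(\lambda)$ is the unique irreducible submodule of some $L\otimes\Pi$. Integrable modules admit no such embedding, but they occur as explicit subquotients (Theorem 3.3).
\item If one of the two labels of $\lambda$ is not integral, then $V(\lambda)$ is the kernel of an explicit operator on $L\otimes\Pi$ (Theorem 3.4). This covers all highest weights of non-integral level, and so all non-integrable admissible weights.
\item These admissible modules have resolutions by the spaces $L\otimes\Pi$, and they have the Kac--Wakimoto characters. The factor $L$ is trivial exactly for $k=-1/2$ and $k=-4/3$ (Theorem 3.5).
\item The $q$-vertex operators of both types between them are given by explicit bosonic formulas (Theorem 4.2).
\end{itemize}
Two questions are left open. For non-integrable weights with two integral labels we obtain an embedding but no screening operator. Also, we use $L$ as a subquotient of a Fock space, and we do not prove a Felder-type resolution for it.

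Several ideas come from earlier work. Localization at a root vector is a method of Mathieu \cite{Ma}. Lemma 3.2 is a $q$-analogue of the almost-irreducibility arguments of \cite{AKR}, and the classical form of our resolution appears in \cite{CR}. Our screening current is a form of the fermionic one of the $q$-Wakimoto realization. The Virasoro parts of our vertex operators are deformed degenerate fields of the kind used in \cite{LP}. For formal $q$, the characters of irreducible highest weight modules are known to be the classical ones \cite{EK}.

Section 2 fixes the notation. Section 3 constructs the representations and Section 4 treats the $q$-vertex operators. The postponed proofs are collected in Section 5.

\section{Preliminaries}

Fix $\hbar\in\C$ such that $q=e^\hbar$ is not a root of unity, and put $q^x=e^{\hbar x}$. Fix a level $k\in\C$ and write
\begin{gather*}
\ve=q-q^{-1},\quad D=q^2-q^{-2},\quad [n]=(q^n-q^{-n})/\ve,\\
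\gamma=q^k,\quad q_1=\gamma^2q^4,\quad q_2=q^{-2},\quad p=q_1q_2=\gamma^2q^2 .
\end{gather*}
Throughout we assume
\begin{equation}\label{hyp}
p^n\ne-1\qquad(n\ge1).
\end{equation}

The algebra $U_q=U_q(\widehat{sl}_2)$ has generators $K^{\pm1}$, $q^{\pm d}$, $h_n$ $(n\neq0)$, $x^\pm_n$ $(n\in\Z)$ and a central element, which acts at level $k$ as $\gamma^{1/2}=q^{k/2}$ \cite{D,Be}. Conjugation by $q^d$ fixes $K$ and multiplies $h_n$, $x_n^\pm$ by $q^n$. Put
\begin{gather*}
X^\pm(z)=\sum_n x_n^\pm z^{-n},\qquad \delta(z)=\sum_{n\in\Z}z^n,\\
\psi(z)=K\exp\Big(\ve\sum_{n>0}h_nz^{-n}\Big),\qquad
\varphi(z)=K^{-1}\exp\Big(-\ve\sum_{n>0}h_{-n}z^{n}\Big).
\end{gather*}
The other relations are
\begin{align*}
&R1)\quad [h_m,h_n]=\delta_{m+n,0}\frac{[2m]}{m}\frac{\gamma^m-\gamma^{-m}}{\ve},\quad [K,h_n]=0,\quad Kx_n^\pm K^{-1}=q^{\pm2}x_n^\pm,\\
&R2)\quad [h_n,X^\pm(z)]=\pm\frac{[2n]}{n}\gamma^{\mp|n|/2}z^nX^\pm(z),\\
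&R3)\quad (z-q^{\pm2}w)X^\pm(z)X^\pm(w)+(w-q^{\pm2}z)X^\pm(w)X^\pm(z)=0,\\
&R4)\quad [X^+(z),X^-(w)]=\ve^{-1}\big(\delta(\gamma w/z)\psi(\gamma^{1/2}w)-\delta(\gamma z/w)\varphi(\gamma^{1/2}z)\big).
\end{align*}
The Chevalley generators are
\[ t_1=K,\quad e_1=x_0^+,\quad f_1=x_0^-,\quad t_0=\gamma K^{-1},\quad e_0=x_1^-K^{-1},\quad f_0=Kx_{-1}^+ . \]
The coproduct is $\Delta t_i=t_i\otimes t_i$, $\Delta e_i=e_i\otimes1+t_i\otimes e_i$, $\Delta f_i=f_i\otimes t_i^{-1}+1\otimes f_i$. Let $U_q'$ be the subalgebra without $q^{\pm d}$. We use two of its automorphisms. The automorphism $\tau$ exchanges the indices $0$ and $1$. The spectral flow $\sigma$ is given by
\[ \sigma(x_n^\pm)=-x^\pm_{n\mp1},\qquad \sigma(h_n)=h_n,\qquad \sigma(K)=\gamma^{-1}K . \]
A vector has \emph{degree} $N$ if $q^d$ acts on it by $q^{-N}$. Submodules are always $U_q$-submodules, so they are graded.

Let $V(\lambda)$ be the irreducible module of highest weight $\lambda$ and level $k$, with its highest weight vector in degree $0$. We also denote it by $V(\kappa)$, where $\kappa=q^{\pr{\lambda}{\alpha_1^\vee}}$. We call $\kappa$ \emph{integral} if $\kappa^2\in q^{2\Z}$, and \emph{dominant} if $\kappa^2\in q^{2\Z_{\ge0}}$. For rational labels these words have their usual meaning. Twisting by $\tau$ replaces $\kappa$ with $\gamma/\kappa$. The module $V(\kappa)$ is integrable if and only if $\kappa$ and $\gamma/\kappa$ are both dominant.

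For $k+2=v/u$ with coprime $u\ge1$, $v\ge2$, the admissible weights \cite{KW} are the $\lambda_{r,s}$ with
\[ \pr{\lambda_{r,s}}{\alpha_1^\vee}=s-1-rv/u,\qquad 0\le r\le u-1,\quad 1\le s\le v-1 . \]
They are non-integrable if and only if $u\ge2$. The automorphism $\tau$ exchanges $\lambda_{r,s}$ and $\lambda_{u-1-r,v-s}$.

We use the following facts. They hold for every $q$ which is not a root of unity, because the Drinfeld pairing is then non-degenerate and the quantum Casimir operator exists (\cite{T}; see also \cite[Chapter 6]{L}).
\begin{itemize}
\item[C1)] The Verma module $M(\lambda)$ has the same character as for $q=1$.
\item[C2)] If $\lambda$ has rational labels and $V(\nu)$ is a subquotient of $M(\lambda)$, then $(\nu+\rho|\nu+\rho)=(\lambda+\rho|\lambda+\rho)$.
\item[C3)] Integrable highest weight modules are irreducible.
\end{itemize}
For $\lambda=\lambda_{r,s}$ and $\nu=\lambda+j\alpha_1-N\delta$, the equation in C2) reads
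\begin{equation}\label{cas}
N=N_r(j):=\frac{u}{v}\,j(j+s)-rj .
\end{equation}

The deformed Virasoro algebra $\Vir$ \cite{SKAO} is generated by the coefficients of $T(z)=\sum T_nz^{-n}$, subject to
\begin{multline}\label{dva}
g(w/z)T(z)T(w)-g(z/w)T(w)T(z)\\
=-(1-q_1)(1-q_2)\sum_{m\in\Z}\frac{p^m-p^{-m}}{1-p}\Big(\frac wz\Big)^m ,
\end{multline}
where
\[ g(x)=\exp\Big(\sum_{n>0}\frac{(1-q_1^n)(1-q_2^n)}{1+p^n}\frac{x^n}{n}\Big). \]
The coefficients on the right of \eqref{dva} are Laurent polynomials in $p$, so $p=1$ is allowed. All $\Vir$-modules are graded by $\Z_{\ge0}$, and $T_n$ lowers the degree by $n$. An irreducible highest weight module is determined by the eigenvalue of $T_0$ in degree $0$ \cite[Section 2.2]{BP}.

\section{Construction of the representations}

Define a symmetric bilinear form on three letters $a,b,c$ by $(a,c)=(b,c)=0$ and
\begin{gather*}
(a,a)=-D(\gamma^2-1),\qquad (a,b)=-D\gamma,\qquad (b,b)=q^{-2}-1,\\
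(c,c)=-\frac{(1-q_1)(1-q_2)}{1+p}.
\end{gather*}
Introduce bosons $a_n,b_n,c_n$ $(n\ne0)$. For letters $\ell,\ell'$ and $n>0$, the commutator $[\ell_n,\ell'_{-n}]$ is $1/n$ times the value of $(\ell,\ell')$ at $(q^n,\gamma^n)$. All other commutators vanish. The Gram determinant of $a,b$ is $-D(1-q^{-2})(1+p)$, so these two bosons are non-degenerate by \eqref{hyp}. The basis dual to $a,b$ is
\[ a^*=\frac{a-(1+q^2)\gamma b}{D(1+p)},\qquad b^*=-\frac{\gamma a+(1-\gamma^2)b}{(1-q^{-2})(1+p)} . \]

A \emph{symbol} is a linear combination of $a,b,c$ whose coefficients are rational functions of $q,\gamma$. Two symbols $Z^<,Z^>$ define a current
\[ Z(z)=\exp\Big(\sum_{n>0}Z^<_{-n}z^n\Big)\exp\Big(\sum_{n>0}Z^>_nz^{-n}\Big). \]
Here the subscript $\pm n$ means that $q,\gamma$ are replaced by $q^n,\gamma^n$, and $a,b,c$ by $a_{\pm n},b_{\pm n},c_{\pm n}$. We need the following currents.
\[
\renewcommand{\arraystretch}{1.3}
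\begin{array}{c|c|c}
Z & Z^< & Z^>\\ \hline
F & b & b\\
U_1 & -\gamma^{-1}b & a-\gamma b\\
U_2 & a-\gamma b & -\gamma^{-1}b\\
A & Da^* & Da^*\\
\Lambda_1 & c & c\\
\Lambda_2 & -pc & -p^{-1}c\\
S & -b^*+\gamma c/(1-q^{-2}) & -b^*+\gamma^{-1}c/(1-q^2)
\end{array}
\]

For $\kappa\in\C^\times$ put
\[ \Pi_\kappa=\bigoplus_{n\in\Z}\C[a_{-m},b_{-m}\,(m>0)]\,\ket{\kappa q^{2n}},\qquad K\ket\chi=\chi\ket\chi,\quad e^P\ket\chi=\ket{q^2\chi}. \]
The $n$-th summand is said to have \emph{charge} $n$. The vectors $\ket\chi$ have degree $0$, and a boson of index $-m$ raises the degree by $m$. For a space $X$, we write $X_{N,n}$ for its part of degree $N$ and charge $n$.

\medskip\noindent{\bf Proposition 3.1} (cf.\ \cite{BBF}). {\it For every $\Vir$-module $M$, the following formulas make $M\otimes\Pi_\kappa$ a $U_q$-module of level $k$:
\begin{align*}
h_{\pm n}&=\pm\ve^{-1}\gamma^{-n/2}a_{\pm n}\quad(n>0),\qquad X^-(z)=e^{-P}F(z),\\
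X^+(z)&=\ve^{-2}e^P\big(T(z)A(z)-qKU_1(z)-q^{-1}K^{-1}U_2(z)\big).
\end{align*}}

This is checked in Section 5.1. The next lemma, proved in Section 5.2, controls the submodules. We abbreviate $f=f_1$.

\medskip\noindent{\bf Lemma 3.2.} {\it Let $X$ be a submodule of $M\otimes\Pi_\kappa$.
\begin{itemize}
\item[1)] The operator $f$ is bijective on $M\otimes\Pi_\kappa$.
\item[2)] The spaces $X_f=\bigcup_jf^{-j}X$ and $\bigcap_jf^jX$ are submodules on which $f$ is bijective. If $X$ is generated by a subspace $Z$ with $fZ=Z$, then $fX=X$.
\item[3)] If $fX=X$, then $X=M'\otimes\Pi_\kappa$ for a $\Vir$-submodule $M'$ of $M$.
\end{itemize}}

For $\xi\in\C^\times$, the formula $T(z)=\xi\Lambda_1(z)+\xi^{-1}\Lambda_2(z)$ makes the Fock space $\mathcal F_\xi=\C[c_{-m}\,(m>0)]$ a $\Vir$-module \cite{SKAO}. Let $\mathcal N_\xi$ be the submodule generated by $1$. Let $\mathcal R_\xi$ be the largest submodule which vanishes in degree $0$. Then
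\[ L_\xi=\mathcal N_\xi/(\mathcal N_\xi\cap\mathcal R_\xi)\subset\mathcal F_\xi/\mathcal R_\xi \]
is the irreducible module of highest weight $\xi+\xi^{-1}$. We identify $L_\xi$ with $L_{1/\xi}$.

Let $\mathbf F(\kappa)$, $\mathbf N(\kappa)$, $\mathbf R(\kappa)$ be the tensor products of $\mathcal F_{q\kappa}$, $\mathcal N_{q\kappa}$, $\mathcal R_{q\kappa}$ with $\Pi_\kappa$, and put
\[ W(\kappa)=L_{q\kappa}\otimes\Pi_\kappa\ \subset\ Y(\kappa)=\mathbf F(\kappa)/\mathbf R(\kappa). \]
We write $\ket\chi$ for $1\otimes\ket\chi$. In degree $0$ we have
\begin{equation}\label{top}
f\ket\chi=\ket{q^{-2}\chi},\qquad
e_1\ket{\kappa q^{2n}}=-[n]\,\frac{\kappa q^{n+1}-\kappa^{-1}q^{-n-1}}{\ve}\,\ket{\kappa q^{2n+2}} .
\end{equation}
In particular, $\ket\kappa$ is a highest weight vector.

Let $X$ be a non-zero submodule of $(\mathcal F_\xi/\mathcal R_\xi)\otimes\Pi_\kappa$, for any $\xi$. By Lemma 3.2, $X_f=M'\otimes\Pi_\kappa$ with $M'\ne0$, and $M'$ contains $1$ by the definition of $\mathcal R_\xi$. Hence
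\begin{equation}\label{meet}
f^j\ket\kappa\in X\quad\text{for some }j\ge0 .
\end{equation}

\medskip\noindent{\bf Theorem 3.3.} {\it
\begin{itemize}
\item[1)] If $\kappa$ is not dominant, then $U_q\ket\kappa\subset W(\kappa)$ is isomorphic to $V(\kappa)$. It is contained in every non-zero submodule of $Y(\kappa)$, and $W(\kappa)=V(\kappa)_f$. Thus, up to the twist by $\tau$, every non-integrable irreducible highest weight module is obtained in this way.
\item[2)] If $V(\kappa)$ is integrable, then neither it nor its twist by $\tau$ embeds in any $M\otimes\Pi_\chi$. If $\kappa^2=q^{2m}$, it is the subquotient $U_q\ket\kappa/U_qf^{m+1}\ket\kappa$ of $W(\kappa)$.
\end{itemize}}

\noindent{\it Proof.} 1) The coefficient in \eqref{top} is non-zero for all $n<0$. By \eqref{meet}, every non-zero submodule of $Y(\kappa)$ therefore contains $\ket\kappa$. So $U_q\ket\kappa$ is irreducible. Since $L_{q\kappa}$ is irreducible, Lemma 3.2 gives $V(\kappa)_f=W(\kappa)$.

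2) The first claim follows from the injectivity of $f$. Let $(\gamma/\kappa)^2=q^{2l}$. The vector $f_0^{l+1}\ket\kappa$ is killed by $e_0$ and $e_1$, so the submodule which it generates vanishes in degree $0$. This vector is zero by \eqref{meet}. The vector $f^{m+1}\ket\kappa$ is also killed by $e_0$ and $e_1$. Hence the subquotient is a non-zero integrable highest weight module, and C3) applies. \qed

We now describe $V(\kappa)$ as a kernel. Put $\kappa'=\gamma q^2\kappa$ and define $Q:\mathbf F(\kappa)\to\mathbf F(\kappa')$ by
\[ Q\big(y\ket{\kappa q^{2n}}\big)=\oint\frac{dz}{2\pi\sqrt{-1}}\,z^{-n}S(z)\,y\ket{\gamma\kappa q^{2n}}, \]
where $y$ is a polynomial in the creation operators. We show in Section 5.3 that
\begin{equation}\label{Qint}
Q\eta=\sigma(\eta)Q\qquad(\eta\in U_q').
\end{equation}
The operator $Q$ maps $\mathbf F(\kappa)_{N,n}$ to $\mathbf F(\kappa')_{N+n-1,n-1}$, so it sends distinct weight spaces to distinct weight spaces. Consequently, images and inverse images of submodules are submodules. Also
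\begin{equation}\label{Qtop}
Q\ket\kappa=0,\qquad Q\ket{\kappa q^2}=\ket{\kappa'} .
\end{equation}

\medskip\noindent{\bf Theorem 3.4.} {\it Assume that $\kappa$ is not integral.
\begin{itemize}
\item[1)] If $\kappa'$ is not dominant, then $Q$ induces a map $W(\kappa)\to W(\kappa')$ with kernel $V(\kappa)$ and image $V(\kappa')$.
\item[2)] If $\kappa'$ is dominant, put $\tilde\kappa=1/(q^2\kappa')$ and $\kappa''=1/(q^2\kappa)$. Then $W(\kappa')=W(\tilde\kappa)$, and the composite
\[ \mathbf N(\kappa)\xrightarrow{\ Q\ }\mathbf N(\kappa')\longrightarrow W(\kappa')=W(\tilde\kappa)\xrightarrow{\ Q\ }Y(\kappa'') \]
induces a map $W(\kappa)\to W(\kappa'')$ with kernel $V(\kappa)$ and image $V(\kappa'')$.
\end{itemize}}

\noindent{\it Proof.} Write $W=W(\kappa)$.

{\it Step 1: $W/V(\kappa)$ is irreducible.} The operator $f$ is locally nilpotent on this quotient. A non-zero weight vector of the quotient killed by $e_1$ would generate a finite-dimensional $U_q(sl_2)$-module, which is impossible since $\kappa$ is not integral. So $e_1$ is injective on the quotient. Since $V(\kappa)_{N,n}=0$ for $n>N$, it is also injective on $W_{N,n}$ for $n>N$.

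Let $X$ be a submodule strictly containing $V(\kappa)$. Applying a power of $e_1$ to a weight vector of $X$ outside $V(\kappa)$, we find $X_{N,n}\ne0$ for some $n>N$. As $e_1$ and $f$ are injective, the spaces $X_{N,n},X_{N,n+1},\dots$ all have the same finite dimension. Hence $X_{N,n}\subset\bigcap_jf^jX$, and Lemma 3.2 gives $X=W$.

{\it Step 2: $Q\,\mathbf N(\kappa)=U_q\ket{\kappa'}\subset\mathbf N(\kappa')$.} By \eqref{top}, the submodule generated by $\ket{\kappa q^2}$ contains the whole degree $0$ part of $\mathbf N(\kappa)$. By Lemma 3.2 it is $\mathbf N(\kappa)$. Now use \eqref{Qint} and \eqref{Qtop}.

{\it Step 3: for any $\chi$ such that $\chi'=\gamma q^2\chi$ is not dominant, $Q$ induces a map $Y(\chi)\to Y(\chi')$.} The image of $\mathbf R(\chi)$ in $Y(\chi')$ is a submodule. It does not contain $\ket{\chi'}$, because the weight $(0,0)$ comes only from the weight $(0,1)$, which does not occur in $\mathbf R(\chi)$. So it is zero by Theorem 3.3.

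In case 1), Steps 2 and 3 give a map $W\to W(\kappa')$ with image $V(\kappa')$.

In case 2), let $\kappa'^2=q^{2m}$. Then $q\tilde\kappa=1/(q\kappa')$ and $\tilde\kappa=q^{-2m-2}\kappa'$, so $W(\kappa')=W(\tilde\kappa)$. The number $\gamma q^2\tilde\kappa=\kappa''$ is not integral, so the last arrow is defined by Step 3. By \eqref{top}, the vectors $\ket{\kappa'}$ and $\ket{\tilde\kappa q^2}=f^m\ket{\kappa'}$ generate the same submodule. By Step 2 and \eqref{Qtop}, the composite therefore has image $U_q\ket{\kappa''}=V(\kappa'')$. In particular it does not kill the generator $\ket{\kappa q^2}$. The weight of this generator does not occur in $\mathbf N(\kappa)\cap\mathbf R(\kappa)$. Hence this intersection is mapped to a proper submodule of $V(\kappa'')$, that is, to zero.

In both cases the kernel on $W$ is a proper submodule containing $\ket\kappa$. It equals $V(\kappa)$ by Step 1. \qed

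We specialize to admissible weights with $u\ge2$. For $r\ge1$ the number $\kappa=q^{s-1-rv/u}$ is not integral, and we write $W_{r,s}=L_{r,s}\otimes\Pi_\kappa$ for $W(\kappa)$. The module $V(\lambda_{0,s})$ is the twist of $V(\lambda_{u-1,v-s})$ by $\tau$. We put $\ch X=\sum\dim X_{N,n}\,x^Ny^n$ and $(t;x)_\infty=\prod_{m\ge0}(1-tx^m)$.

\medskip\noindent{\bf Theorem 3.5.} {\it Let $k+2=v/u$ with coprime $u,v\ge2$.
\begin{itemize}
\item[1)] For $1\le r\le u-1$, the maps of Theorem 3.4 form an exact sequence
\begin{multline*}
0\to V(\lambda_{r,s})\to W_{r,s}\to W_{r-1,s}\to\cdots\to W_{1,s}\\
\to W_{u-1,v-s}\to\cdots\to W_{1,v-s}\to W_{u-1,s}\to\cdots .
\end{multline*}
\item[2)] Put
\[ C_{r,s}(x,y)=\sum_{m\in\Z}\big(x^{m(uvm+us-vr)}y^{vm}-x^{(um-r)(vm-s)}y^{vm-s}\big). \]
Then, for $r\ge0$ in the first formula and $r\ge1$ in the second,
\[ \ch V(\lambda_{r,s})=\frac{C_{r,s}(x,y)}{(x;x)_\infty(xy;x)_\infty(y^{-1};x)_\infty},\qquad
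\ch L_{r,s}=\frac{C_{r,s}(x,1)}{(x;x)_\infty}. \]
\item[3)] We have $\dim L_{r,s}=1$ if and only if $k=-1/2$ or $k=-4/3$.
\end{itemize}}

\noindent{\it Proof.} The number $\kappa'$ corresponds to $\lambda_{r-1,s}$, and it is dominant only for $r=1$. In that case $\kappa''$ corresponds to $\lambda_{u-1,v-s}$. So 1) follows from Theorem 3.4. Parts 2) and 3) are proved in Section 5.4. \qed

At the two levels in 3), $T(z)$ acts as the scalar $q\kappa+(q\kappa)^{-1}$ and only two bosons remain. For $k=-1/2$, the three terms of $X^+(z)$ correspond to those in \cite{Ko}. For $k=-4/3$, the module $V(\lambda_{2,1})$ is the kernel of $Q$ with $c$ deleted from $S(z)$. At any other fractional admissible level, the weight multiplicities of $V(\lambda_{r,s})$ exceed those of $\Pi_\kappa$, so the factor $L_{r,s}$ cannot be dropped.

Part 3) agrees with the classification of one-dimensional $\Vir$-modules in \cite[Theorem 2.2]{BP}. The second formula in 2) is the character of the Virasoro minimal series. Modules with these characters were constructed for quantum continuous $gl_\infty$ in \cite{FFJMM}.

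\section{The $q$-vertex operators}

\subsection{Definition}

Let $V_z=(\C\mathbf v_+\oplus\C\mathbf v_-)\otimes\C[z^{\pm1}]$ be the level $0$ module with
\begin{gather*}
e_1\mathbf v_-=\mathbf v_+,\quad f_1\mathbf v_+=\mathbf v_-,\quad e_0\mathbf v_+=z\mathbf v_-,\quad f_0\mathbf v_-=z^{-1}\mathbf v_+,\\
t_1\mathbf v_\pm=t_0^{-1}\mathbf v_\pm=q^{\pm1}\mathbf v_\pm .
\end{gather*}
The other actions of $e_i,f_i$ on $\mathbf v_\pm$ are zero, and $q^d$ multiplies $z^m$ by $q^m$.

\medskip\noindent{\bf Definition 4.1} (\cite{FR}). {\it The $q$-vertex operators of type I and type II are the $U_q$-homomorphisms
\begin{align*}
\Phi&=\Phi_+\otimes\mathbf v_++\Phi_-\otimes\mathbf v_-:\ V(\kappa)\to V(\kappa_1)\,\widehat\otimes\,V_z,\\
\Psi&=\mathbf v_+\otimes\Psi_++\mathbf v_-\otimes\Psi_-:\ V(\kappa)\to V_z\,\widehat\otimes\,V(\kappa_1),
\end{align*}
where the tensor products are completed.}

\medskip
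Non-zero ones can exist only for $\kappa_1=q^{\mp1}\kappa$. With $[X,Y]_q=XY-qYX$, the coproduct gives
\[ \Phi_+=[\Phi_-,f_1]_q,\qquad \Psi_-=[\Psi_+,e_1]_q . \]
It also shows that $\Theta=\Phi_-$ satisfies the first of the following systems, and $\Theta=\Psi_+$ the second.
\begin{align*}
(\mathrm I)\quad&K\Theta K^{-1}=q\Theta,\quad[\Theta,e_1]=0,\quad\Theta f_0=q^{-1}f_0\Theta,\\
&[\Theta,e_0]=zt_0[\Theta,f_1]_q ;\\
(\mathrm{II})\quad&K\Theta K^{-1}=q^{-1}\Theta,\quad[\Theta,f_1]=0,\quad\Theta e_0=q^{-1}e_0\Theta,\\
&[\Theta,f_0]=z^{-1}t_0^{-1}[\Theta,e_1]_q .
\end{align*}

\subsection{Bosonizations}

Assume that $q_1$ is not a root of unity, as is the case at admissible levels. Define three more currents.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
Z & Z^< & Z^>\\ \hline
J & -\ve a^*+qp\,c/(1-q_1) & -\ve a^*-q\,c/(1-q_1)\\
G_1 & \gamma\ve a^*+\ve b^*+\gamma qq_1c/(1-q_1) & \gamma\ve a^*-\gamma^{-1}q^{-1}c/(1-q_1)\\
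G_2 & \gamma\ve a^*+\gamma q\,c/(1-q_1) & \gamma\ve a^*+\ve b^*-\gamma q^3c/(1-q_1)
\end{array}
\]
For $\kappa_1=q^{\mp1}\kappa$ put $\xi=(q\kappa)^{\pm1}$. Then $L_\xi\otimes\Pi_\kappa=W(\kappa)$ and $L_{\xi/q}\otimes\Pi_{\kappa_1}=W(\kappa_1)$. Define operators from $\mathcal F_\xi\otimes\Pi_\kappa$ to $\mathcal F_{\xi/q}\otimes\Pi_{\kappa_1}$ by
\begin{align*}
\Phi^F\big(y\ket{\kappa q^{2n}}\big)&=\Big(q^nG_1(\gamma q^2z)-\frac{\xi}{q\kappa}\,q^{-n}G_2(\gamma q^2z)\Big)\,y\ket{\kappa q^{2n+1}},\\
\Psi^F\big(y\ket{\kappa q^{2n}}\big)&=J(\gamma z)\,y\ket{\kappa q^{2n-1}} .
\end{align*}
Let $\pi$ denote the projections modulo $\mathcal R_\xi\otimes\Pi_\kappa$ and $\mathcal R_{\xi/q}\otimes\Pi_{\kappa_1}$.

\medskip\noindent{\bf Theorem 4.2.} {\it
\begin{itemize}
\item[1)] Assume that $\kappa$ is not integral. Every non-zero $q$-vertex operator from $V(\kappa)$ to $V(\kappa_1)$ satisfies, after multiplication by a non-zero scalar,
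\[ \Phi_-\circ\pi=\pi\circ\Phi^F\ \ \text{(type I)},\qquad\Psi_+\circ\pi=\pi\circ\Psi^F\ \ \text{(type II)} \]
on the submodule $U_q\ket\kappa$ of $\mathcal F_\xi\otimes\Pi_\kappa$.
\item[2)] If $\lambda_{r,s}$ and $\lambda_{r,s\pm1}$ are admissible, there are non-zero $q$-vertex operators of both types from $V(\lambda_{r,s})$ to $V(\lambda_{r,s\pm1})$.
\end{itemize}}

The proof is in Section 5.5. For generic $q$, existence conditions for $q$-vertex operators were given in \cite{AY}. Part 1) applies to all $\lambda_{r,s}$ with $r\ge1$. The case $r=0$, $u\ge2$ reduces to $r=u-1$, since $\tau$ preserves the coproduct and is implemented on $V_z$ by $\mathbf v_-\mapsto\mathbf v_+$, $\mathbf v_+\mapsto z\mathbf v_-$.

\section{Proofs}

For two currents put $\pr{Z}{Z'}=(Z^>,Z'^<)$. If this equals $\sum_me_mm$, with monomials $m$ in $q,\gamma$ and integers $e_m$, then
\[ Z(z)Z'(w)=\prod_m(1-mw/z)^{-e_m}\ \no{Z(z)Z'(w)}, \]
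where the right side is expanded in $w/z$. The current $Z(mz)$ has symbols $mZ^<$ and $m^{-1}Z^>$. Normal ordering adds symbols. We will use
\begin{equation}\label{dual}
a-\gamma b=Da^*+\gamma(1-q^2)b^*,\qquad-\gamma^{-1}b=Da^*+\gamma^{-1}(1-q^{-2})b^* .
\end{equation}

\subsection{Proof of Proposition 3.1}

The grading relations and $R1)$ are immediate. The pairing of $a$ with either symbol of $F$ is $-D\gamma$, and with either symbol of $A$, $U_1$, $U_2$ it is $D$. This gives $R2)$. From $\pr FF=q^{-2}-1$ we get
\[ (z-q^{-2}w)F(z)F(w)=(z-w)\,\no{F(z)F(w)}, \]
which proves $R3)$ for $X^-$.

Put $E_0=e^PTA$, $E_1=e^PKU_1$ and $E_2=e^PK^{-1}U_2$. We have
\begin{gather*}
\pr AF=\pr FA=0,\qquad\pr{U_1}F=\pr F{U_2}=\gamma(1-q^2),\\
\pr F{U_1}=\pr{U_2}F=\gamma^{-1}(1-q^{-2}).
\end{gather*}
Hence $E_0(z)$ commutes with $X^-(w)$, and
\begin{align*}
[E_1(z),X^-(w)]&=(q^{-2}-1)\,\delta(\gamma w/z)\,\psi(\gamma^{1/2}w),\\
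[E_2(z),X^-(w)]&=(q^{2}-1)\,\delta(\gamma z/w)\,\varphi(\gamma^{1/2}z).
\end{align*}
This proves $R4)$.

It remains to prove $R3)$ for $X^+$. Put
\[ R_{ij}(z,w)=(z-q^2w)E_i(z)E_j(w)+(w-q^2z)E_j(w)E_i(z), \]
so that $R_{ji}(z,w)=R_{ij}(w,z)$. The pairings
\begin{gather*}
\pr{U_1}{U_1}=\pr{U_2}{U_2}=q^2-1,\\
\pr{U_1}A=\pr A{U_2}=D,\qquad\pr A{U_1}=\pr{U_2}A=0
\end{gather*}
give $R_{11}=R_{22}=R_{10}=R_{02}=0$. Next, $\pr{U_1}{U_2}=D+p-\gamma^2$ and $\pr{U_2}{U_1}=p^{-1}-\gamma^{-2}$. So $R_{12}$ is $e^{2P}\no{U_1(z)U_2(w)}$ times the difference of the two expansions of
\[ z\,\frac{(q^2-x)(1-\gamma^2x)}{1-px},\qquad x=w/z . \]
That is,
\[ R_{12}=-(1-q_1)(1-q_2)\,w\,\delta(pw/z)\,e^{2P}\,\no{U_1(z)U_2(w)} . \]
Finally, $\pr AA=D/(1+p)=q^2-1-(c,c)$, and therefore
\[ (z-q^2w)A(z)A(w)=(z-w)\,g(w/z)\,\no{A(z)A(w)} . \]
With \eqref{dva} this gives
\[ R_{00}=(1-q_1)(1-q_2)\big(w\,\delta(pw/z)+z\,\delta(pz/w)\big)e^{2P}\,\no{A(z)A(w)} . \]
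Comparing symbols, we find $\no{A(pw)A(w)}=\no{U_1(pw)U_2(w)}$. Thus $R_{00}+R_{12}+R_{21}=0$, which is $R3)$. \qed

\subsection{Proof of Lemma 3.2}

We begin with two observations.

(a) {\it For $\eta\in U_q$ and $j\ge0$ there is an $l$ such that $f^l\eta\in U_qf^j$ and $\eta f^l\in f^jU_q$.} The elements $\eta$ which have this property for all $j$ form a subalgebra. It contains $t_i^{\pm1}$, $q^{\pm d}$, $e_0$ and $f$. It contains $e_1$ by the formula for $[e_1,f]$, and $f_0$ by the Serre relation.

(b) {\it Let $M$ be any vector space. A non-zero subspace of $M\otimes\Pi_\kappa$ stable under $K$ and all $h_n$, $x_n^-$ contains a non-zero vector $m\otimes\ket\chi$.} The operators $h_n,x_n^-$ with $n>0$ lower the degree in $\Pi_\kappa$. So the subspace contains an eigenvector $y$ of $K$ which is killed by all of them. Then $F(z)y$ has no negative powers of $z$. Removing the creation part of $F(z)$, we see that the same holds for $\exp(\sum_{n>0}b_nz^{-n})y$. Hence $b_ny=a_ny=0$ for $n>0$, and non-degeneracy gives the claim.

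1) By (a), the vectors killed by a power of $f$ form a submodule. It contains no non-zero $m\otimes\ket\chi$, so it is zero by (b). Taking $M\neq0$, we see that $f$ is injective on $\Pi_\kappa$. It maps $(\Pi_\kappa)_{N,n}$ to $(\Pi_\kappa)_{N,n-1}$, and these spaces have the same finite dimension. So $f$ is bijective.

2) The first inclusion in (a) shows that $X_f$ is a submodule, and the second shows that $\bigcap_jf^jX$ is one. By 1), $f$ is bijective on both. If $fZ=Z$, then $\eta Z=\eta f^lZ\subset fU_qZ$ for large $l$.

3) Let $M'$ be the graded space of those $m$ for which $m\otimes\ket\chi\in X$. It does not depend on $\chi\in\kappa q^{2\Z}$, because $X$ is stable under $f^{\pm1}$. We have
\[ F(z_1)\cdots F(z_l)\ket\chi=\prod_{i<j}\frac{1-z_j/z_i}{1-q^{-2}z_j/z_i}\ \prod_{i=1}^l\exp\Big(\sum_{n>0}b_{-n}z_i^n\Big)\ket\chi . \]
This is a power series in $z_1,z_2/z_1,\dots,z_l/z_{l-1}$, and its scalar factor is invertible. So each coefficient of the product of exponentials, applied to $\ket\chi$, is a finite linear combination of coefficients of the left side. As $l$ varies, the coefficients of this product span $\C[b_{-n}\,(n>0)]$. Applying the $h_{-n}$ as well, we obtain $M'\otimes\Pi_\kappa\subset X$.

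If the inclusion were strict, then (b), applied to $X/(M'\otimes\Pi_\kappa)$ in $(M/M')\otimes\Pi_\kappa$, would contradict the definition of $M'$. So $X=M'\otimes\Pi_\kappa$. This space is stable under $X^+(z)$, $E_1(z)$ and $E_2(z)$, hence under $E_0(z)$. Taking the component of $E_0(z)(m\otimes\ket\chi)$ along $\ket{q^2\chi}$, we see that $T(z)$ preserves $M'$. \qed

\subsection{Proof of \eqref{Qint}}

On $\mathcal F_\xi\otimes\Pi_\kappa$ we write
\[ X^+(w)=\ve^{-2}e^P\sum_{j=1}^4\theta_jU_j(w),\qquad U_3=\Lambda_1A,\quad U_4=\Lambda_2A, \]
with $(\theta_1,\theta_2,\theta_3,\theta_4)=(-qK,\,-q^{-1}K^{-1},\,\xi,\,\xi^{-1})$. The definitions give
\begin{gather*}
\pr SF=\pr FS=-1,\qquad\pr{U_j}S=m_j,\qquad\pr S{U_j}=m_j^{-1},\\
(m_1,m_2,m_3,m_4)=(\gamma,\ \gamma^{-1},\ \gamma q^2,\ \gamma^{-1}q^{-2}).
\end{gather*}
From \eqref{dual} we also get
\begin{equation}\label{diff}
\begin{aligned}
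U_3^>-U_1^>&=\gamma(1-q^2)S^>,&\quad U_3^<-U_1^<&=\gamma^{-1}(1-q^{-2})S^<,\\
U_4^>-U_2^>&=\gamma^{-1}(1-q^{-2})S^>,&\quad U_4^<-U_2^<&=\gamma(1-q^2)S^< .
\end{aligned}
\end{equation}

Both symbols of $S$ are orthogonal to $a$, so $Q$ commutes with $h_n$. Clearly $QK=\gamma^{-1}KQ$. Since $z(1-w/z)=-w(1-z/w)$, we have $QX^-(w)=-wX^-(w)Q$.

In passing from $\mathbf F(\kappa)$ to $\mathbf F(\kappa')$, the operator $Q$ multiplies $K$ by $\gamma$, and $\xi=q\kappa$ is multiplied by $\gamma q^2$. Thus $\theta_j$ is multiplied by $m_j$. On vectors of charge $n$, and apart from the shift of $\ket\chi$, the operator $\ve^2\big(QX^+(w)+w^{-1}X^+(w)Q\big)$ is therefore the coefficient of $z^n$ in
\[ \sum_j\theta_j\Big(\frac1{1-w/(m_jz)}+\frac{m_jz/w}{1-m_jz/w}\Big)\no{S(z)U_j(w)} . \]
The bracket is $\delta(m_jz/w)$, so this coefficient equals
\[ w^{-n}\sum_j\theta_jm_j^n\ \no{S(w/m_j)U_j(w)} . \]
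By \eqref{diff}, the normal ordered products agree for $j=1,3$, and also for $j=2,4$. Since $K=\kappa q^{2n}$ and $\xi=q\kappa$,
\[ \theta_1m_1^n+\theta_3m_3^n=0,\qquad\theta_2m_2^n+\theta_4m_4^n=0 . \]
Hence $QX^+(w)=-w^{-1}X^+(w)Q$. \qed

\subsection{Proof of Theorem 3.5, parts 2) and 3)}

Fix $s$ and put $\Omega=(x;x)_\infty(xy;x)_\infty(x/y;x)_\infty$. Expand $\ch V(\lambda_{r,s})$ in characters of Verma modules. By C1), C2) and \eqref{cas},
\[ \ch V(\lambda_{r,s})=B_r\,\Omega^{-1}\sum_{n\le0}y^n,\qquad B_r=\sum_{j\in\Z}\beta_{r,j}\,x^{N_r(j)}y^j . \]
Here $\beta_{r,0}=1$, and $\beta_{r,j}=0$ unless $N_r(j)$ is an integer $\ge\max(0,j)$. Each power of $x$ in $B_r$ has a Laurent polynomial in $y$ as its coefficient.

Let $r\ge1$, $W=W_{r,s}$ and $V=V(\lambda_{r,s})$. Since $W=V_f$, we have $V_{N,n}=W_{N,n}$ for $n\ll0$. The dimension of $W_{N,n}$ does not depend on $n$. Hence
\begin{equation}\label{chW}
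\ch W=B_r\,\Omega^{-1}\delta(y),\qquad\ch(W/V)=B_r\,\Omega^{-1}\sum_{n\ge1}y^n .
\end{equation}
The quotient $W/V$ is irreducible, and the class of $\ket{\kappa q^2}$ is killed by $x_1^+$ and $x_0^-$. So $W/V$, with the action twisted by $\sigma^{-1}$, is $V(\kappa')=V(\lambda_{r-1,s})$. Under this isomorphism the weight $(N,n)$ becomes $(N+n-1,n-1)$.

It follows that the identity $y^{-1}\ch(W/V)\cdot(1-y)\Omega=B_r$ holds in $\C[[y,x/y]]$. The substitution $y\mapsto xy$ is defined on this ring, and it turns $(1-y)\Omega$ into $(1-y^{-1})\Omega$. We obtain $B_{r-1}(x,y)=B_r(x,xy)$. Thus $\beta_j=\beta_{r,j}$ does not depend on $r$.

The operator $f_1$ is locally nilpotent on $V(\lambda_{0,s})$, and $f_0$ is locally nilpotent on $V(\lambda_{u-1,s})$. The two characters are therefore invariant under the corresponding simple reflections, which gives
\[ \beta_{-s-j}=-\beta_j,\qquad\beta_{v-s-j}=-\beta_j . \]
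So the $\beta_j$ are determined by their values for $-s/2\le j\le(v-s)/2$. In this range, $j<0$ implies $N_0(j)<0$, and $j>0$ implies
\[ N_{u-1}(j)-j=\frac uv\,j(j+s-v)<0 . \]
In both cases $\beta_j=0$. Therefore $\beta_{vm}=1$ and $\beta_{vm-s}=-1$, and the other coefficients vanish. This says that $B_r=C_{r,s}$. The formula for $\ch L_{r,s}$ follows from \eqref{chW} and $\ch\Pi_\kappa=\delta(y)/(x;x)_\infty^2$.

For 3), note that
\[ C_{r,s}(x,1)\equiv1-x^{rs}-x^{(u-r)(v-s)}\pmod{x^3}. \]
If $C_{r,s}(x,1)=(x;x)_\infty$, the two exponents are $1$ and $2$, and so $(u-1)(v-1)=2$. Conversely, if $\{u,v\}=\{2,3\}$, this equality is Euler's pentagonal number theorem. \qed

\subsection{Proof of Theorem 4.2}

{\it The operators $\Psi^F$ and $\Phi^F$ satisfy {\rm(II)} and {\rm(I)}.} In the following table, the entry in row $Z$ and column $Z'$ is $\pr Z{Z'},\ \pr{Z'}Z$.
\[
\renewcommand{\arraystretch}{1.3}
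\begin{array}{c|c|c|c}
 & J & G_1 & G_2\\ \hline
F & 0,\ 0 & \ve,\ 0 & 0,\ \ve\\
U_1 & -\ve,\ 0 & 0,\ 0 & \gamma\ve,\ -\gamma^{-1}\ve\\
U_2 & 0,\ -\ve & -\gamma^{-1}\ve,\ \gamma\ve & 0,\ 0\\
U_3 & -\ve,\ 0 & -\gamma q^2\ve,\ \gamma^{-1}q^{-2}\ve & 0,\ 0\\
U_4 & 0,\ -\ve & 0,\ 0 & \gamma^{-1}q^{-2}\ve,\ -\gamma q^2\ve
\end{array}
\]

Consider $\Psi^F$ and put $\zeta=\gamma z$. This operator multiplies $\theta_1,\theta_3$ by $q^{-1}$ and $\theta_2,\theta_4$ by $q$. The table gives, term by term,
\[ [\Psi^F,X^-(w)]=0,\qquad(qw-\zeta)X^+(w)\Psi^F=(w-q\zeta)\Psi^FX^+(w). \]
The first equation yields the relations with $f_1$ and $e_0$ in (II). The coefficient of $w$ in the second is
\[ [\Psi^F,e_1]_q=\zeta\,(q\Psi^Fx^+_{-1}-x^+_{-1}\Psi^F)=\zeta K^{-1}[\Psi^F,f_0], \]
which is the last relation in (II).

Consider $\Phi^F$ and put $\zeta=\gamma q^2z$. On charge $n$ write $\Phi^F=g_1G_1(\zeta)+g_2G_2(\zeta)$, with $g_1=q^n$ and $g_2=-\xi q^{-n-1}/\kappa$. The operator $\Phi^F$ multiplies $\theta_1,\theta_4$ by $q$ and $\theta_2,\theta_3$ by $q^{-1}$. The operator $e^P$ multiplies $g_1$ by $q$ and $g_2$ by $q^{-1}$. Again term by term,
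\[ (w-q^{-1}\zeta)\,\Phi^FX^-(w)=(q^{-1}w-\zeta)\,X^-(w)\Phi^F . \]
The constant term in $w$ is $\Phi^Fx_1^--q^{-1}x_1^-\Phi^F=q^{-1}\zeta[\Phi^F,f_1]_q$, which is the last relation in (I).

In $[X^+(w),\Phi^F]$, the four pairs $U_j,G_i$ with entry $0,0$ contribute nothing. Apart from the shift of $\ket\chi$, the other four give
\begin{align*}
\ve\,[X^+(w),\Phi^F]={}&\delta(\gamma q\zeta/w)\big(\theta_1g_2\,\no{U_1(w)G_2(\zeta)}-\theta_3g_1\,\no{U_3(w)G_1(\zeta)}\big)\\
&+\delta(\gamma qw/\zeta)\big(\theta_4g_2\,\no{U_4(w)G_2(\zeta)}-\theta_2g_1\,\no{U_2(w)G_1(\zeta)}\big).
\end{align*}
We have $\theta_1g_2=\theta_3g_1$ and $\theta_4g_2=\theta_2g_1$. Moreover $G_2^>-G_1^>=-\ve S^>$ and $G_2^<-G_1^<=\ve S^<$. By \eqref{diff}, the two products in each line agree on the support of the delta function. So $\Phi^F$ commutes with $X^+(w)$, which yields the relations with $e_1$ and $f_0$ in (I).

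\medskip
{\it Proof of} 1). Put $Y=(\mathcal F_{\xi/q}/\mathcal R_{\xi/q})\otimes\Pi_{\kappa_1}$, which contains $V(\kappa_1)$. For a scalar $\mu$, let $\Theta$ be one of
\[ \Phi_-\circ\pi-\mu\,\pi\circ\Phi^F,\qquad\Psi_+\circ\pi-\mu\,\pi\circ\Psi^F . \]
It maps $U_q\ket\kappa$ to $Y((z))$ and satisfies (I) or (II). It suffices to find $\mu$ with $\Theta=0$. Indeed $\mu\neq0$ then follows, since $\Phi_-$ determines $\Phi$ and $\Psi_+$ determines $\Psi$.

Let $U_q'$ act on such maps by the adjoint action, formed with $\Delta$ in type II and with the opposite coproduct in type I. Explicitly,
\begin{align*}
\text{type II:}\quad&\ad(e_i)\Theta=e_i\Theta-t_i\Theta t_i^{-1}e_i,&&\ad(f_i)\Theta=[f_i,\Theta]t_i,\\
\text{type I:}\quad&\ad(e_i)\Theta=[e_i,\Theta]t_i^{-1},&&\ad(f_i)\Theta=f_i\Theta-t_i^{-1}\Theta t_if_i .
\end{align*}
The system (II) says that $\ad(f_1)\Theta=\ad(e_0)\Theta=0$, and that $\ad(f_0)\Theta$ is a non-zero constant times $z^{-1}\ad(e_1)\Theta$. Since $f_0$ and $e_1$ commute, $\ad(f_0)^n\Theta$ and $\ad(e_1)^n\Theta$ agree up to a unit of $\C[z^{\pm1}]$. Hence the $\C[z^{\pm1}]$-span $\mathcal A$ of the $\ad(e_1)^n\Theta$ is stable under the adjoint action. In type I the same holds for the span $\mathcal A$ of the $\ad(f_1)^n\Theta$.

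We choose $\mu$ so that the elements of $\mathcal A\ket\kappa$ have no component of degree $0$.

In type II, $(\ad(e_1)^n\Theta)\ket\kappa=e_1^n\Theta\ket\kappa$. The degree $0$ component of $\Theta\ket\kappa$ is a multiple of $\ket{\kappa/q}$, and that of $\Psi^F\ket\kappa$ is non-zero. So a suitable $\mu$ exists.

In type I, let $y_j\in\C\ket{\kappa q^{1-2j}}$ be the degree $0$ component of $\Theta f^j\ket\kappa$. It is enough to make all $y_j$ vanish. Define $j_0\in\{0,1\}$ by $\kappa q^{1-2j_0}=\kappa_1$. The corresponding coefficient for $\Phi^F$ is $1-(q\kappa)^{-2}$ if $j_0=0$, and $q^{-1}-q$ if $j_0=1$. Both are non-zero, so we can arrange that $y_{j_0}=0$. Since $\Theta$ commutes with $e_1$, the vector $e_1y_j$ is a multiple of $y_{j-1}$, where $y_{-1}=0$. As $\kappa_1$ is not integral, \eqref{top} shows that the kernel of $e_1$ in degree $0$ of $Y$ is $\C\ket{\kappa_1}$. By induction, all $y_j$ vanish.

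Let $U^-$ be the subalgebra generated by $f_0,f_1$. Since $\mathcal A$ is stable under the adjoint action, the generators of $U_q'$ can be moved past elements of $\mathcal A$ in either direction. The triangular decomposition then gives
\[ U_q'\,\Theta\,U_q'\ket\kappa\subset U_q'\,\mathcal A\ket\kappa=U^-\mathcal A\ket\kappa . \]
The right side has no component of degree $0$, because $U^-$ does not lower the degree. So the coefficients of the image of $\Theta$ generate a submodule of $Y$ which vanishes in degree $0$. By \eqref{meet}, $\Theta=0$.

\medskip
{\it Proof of} 2). We treat type I; the argument for type II is identical. Let $M(\nu')^\vee$ be the contragredient Verma module. We use the following standard consequence of Frobenius reciprocity \cite{FR,EFK}. For weights $\nu,\nu'$ of level $k$ with rational labels, a non-zero intertwiner $M(\nu)\to M(\nu')^\vee\,\widehat\otimes\,V_z$, homogeneous of some degree, exists if and only if $\pr{\nu-\nu'}{\alpha_1^\vee}=\pm1$.

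Put $\lambda=\lambda_{r,s}$ and $\lambda'=\lambda_{r,s\pm1}$. We claim that $M(\lambda)$ has no subquotient $V(\nu)$ with $\nu\ne\lambda$ and $|\pr{\nu-\lambda'}{\alpha_1^\vee}|=1$. Write $\nu=\lambda+j\alpha_1-N\delta$. The last condition forces $j=0$ or $j=\pm1$, with the same sign as in $\lambda'$. If $j=0$, then \eqref{cas} gives $\nu=\lambda$. If $j=\pm1$, then \eqref{cas} shows that $v$ divides $s\pm1$, which contradicts $1\le s\pm1\le v-1$. The claim also holds with $\lambda$ and $\lambda'$ exchanged.

Take a non-zero intertwiner $\Phi:M(\lambda)\to M(\lambda')^\vee\,\widehat\otimes\,V_z$. If its image were reducible, it would contain a singular vector of some weight $\nu\ne\lambda$. This would give a non-zero intertwiner from $M(\nu)$, contrary to the claim. So $\Phi$ factors through $V(\lambda)$.

Let $I\subset M(\lambda')^\vee$ be the submodule spanned by the coefficients of the image of $\Phi$. It contains $V(\lambda')$. If $I\ne V(\lambda')$, choose a maximal weight $\nu$ of $I/V(\lambda')$. There is a non-zero map $I/V(\lambda')\to M(\nu)^\vee$, and its composite with $\Phi$ is a non-zero intertwiner. As $V(\nu)$ is a subquotient of $M(\lambda')$ and $\nu\ne\lambda'$, this again contradicts the claim. Hence $I=V(\lambda')$. \qed

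\end{document}
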